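\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\qed\medskip}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\imag}{\mathbf i}
\newcommand{\klie}{\mathfrak k}
\newcommand{\glie}{\mathfrak g}
\newcommand{\AAA}{\mathscr A}
\newcommand{\GGG}{\mathscr G}
\newcommand{\SSS}{\mathscr S}
\newcommand{\KKK}{\mathscr K}
\newcommand{\fX}{\mathscr X}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
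\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the Hitchin--Kobayashi correspondence
for Kaehler fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the
Hitchin--Kobayashi correspondence for Kaehler fibrations, the main
theorem of Mundet i Riera's thesis \cite[chapter 2]{Mu1} (see also
\cite{Mu2}). We keep its full generality: the base has any dimension,
the fibre need not be compact, and the section need not be holomorphic.
The solution is obtained from two a priori bounds and a degree argument.
The hardest ingredient of the known proofs is the regularity theorem of
Uhlenbeck and Yau for weak subbundles. Those proofs quote it; we prove it,
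by an elementary argument.

\subsection{The equation}

Let $(X,\omega)$ be a compact connected Kaehler manifold of complex
dimension $n$, and let $E\to X$ be a principal bundle with compact
connected structure group $K$. Suppose that the complexification $G$ of
$K$ acts holomorphically on a Kaehler manifold $F$, and that the action of
$K$ is Hamiltonian, with equivariant moment map $\mu$. Denote by
$\AAA^{1,1}$ the set of connections on $E$ with $F_A^{0,2}=0$, and by
$\SSS$ the set of smooth sections of $E\times_KF$. The complex gauge group
$\GGG_G=\Gamma(E\times_{\Ad}G)$ acts on both sets. Given
$(A,\Phi)\in\AAA^{1,1}\times\SSS$ and a central element $c$ of the Lie
algebra $\klie$ of $K$, one looks for $g\in\GGG_G$ such that
\begin{equation}
\Lambda F_{g(A)}+\mu(g(\Phi))=c.
\label{hk}
\end{equation}
The correspondence says that for a simple pair this is possible exactly
when the pair is $c$-stable, and that $g$ is then unique up to the real
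gauge group $\GGG_K$.

\subsection{Earlier proofs}

For vector bundles the correspondence is due to Narasimhan and Seshadri
\cite{NSe} on curves, to Donaldson \cite{Do} on algebraic surfaces, and to
Uhlenbeck and Yau \cite{UY} in general. Simpson \cite{Si}, Bradlow
\cite{Br} and Banfield \cite{Ba} treated linear actions. The proof in
\cite{Mu1,Mu2} follows \cite{Si,Br}. It constructs a Donaldson functional,
shows that it is proper on a constrained set of Sobolev metrics, finds a
minimum there, and checks that the minimum is smooth and solves the
equation. L\"ubke and Teleman \cite{LT} use instead the continuity method.
They allow Hermitian base manifolds and polystable pairs, and assume that
the action on $F$ is energy complete.

Both proofs rest on the regularity theorem of \cite{UY}, and so does the
more recent proof for vector bundles by Jonsson, McCleerey and Shivaprasad
\cite{JMS}. Popovici \cite{Po} simplified the proof of that theorem, using
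the theory of currents and Shiffman's theorem on separately meromorphic
functions \cite{Sh}. For bundles on algebraic surfaces, Weinkove \cite{Wk}
constructs the destabilising sheaf from the heat flow and multiplier
ideals. Caniato \cite{Ca} has recently studied partial regularity for
weakly pseudoholomorphic maps to projective varieties, proving that the
pullback of the Kaehler form is closed. None of these tools is used here.

\subsection{Contents of the paper}

Section \ref{statement} contains the definitions and the statement.

In section \ref{integral} we show that stability depends only on the
$\GGG_G$ orbit. This is a pointwise matter, and it reduces the necessity
of stability to one formula. The required invariance of maximal weights
appears in \cite{Te,Mu3} under extra hypotheses on the action. It holds
without them, because a convex function has the same slope along
asymptotic rays (Kleiner and Leeb \cite[lemma 2.10]{KL}). We give a proof
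with matrices.

Section \ref{connections} contains two standard computations, which go
back to Donaldson and Simpson.

In section \ref{weak} we prove the regularity theorem, and this is the
main simplification. Restricting to slices is an idea of \cite{UY,Po}. The
point here is to do it only where the energy is small. There the subbundle
is, on most slices, the graph of a {\it bounded holomorphic} function, and
a single Newton series glues the slices together. The remaining set is so
small that Levi's classical extension theorem applies to it. The estimate
on a disk is Wente's argument \cite{We}. The gluing lemma is a simple case
of the Bernstein--Siciak cross theorem \cite{Sic}, proved by the classical
device of interpolating at Leja points.

In section \ref{proof} we prove the correspondence. We perturb the
equation by a multiple of the unknown, as in \cite{UY}, and we get the
$C^0$ bound by Simpson's rescaling argument, in the language of maximal
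weights of \cite{Mu1}. The $C^1$ bound is an estimate of Calabi type. We
conclude with the Leray--Schauder degree, which has been applied to related
equations in \cite{Pi,CZ}. Thus we need no functional on the gauge group,
no flow, and no study of the linearised equation except at $s=0$.

\subsection{Notations}

We write $\imag=\sqrt{-1}$, $\Delta=d^*d$ and $\Delta_A=d_A^*d_A$. In
particular $\Delta f\geq0$ at a maximum of $f$. Functions on $X$ are
integrated against $\omega^n/n!$. The disk of radius $r$ in $\CC$ is
$\DD_r$, and $\DD=\DD_1$. The letter $C$ stands for positive constants
which may change from line to line.

We use freely the Kaehler identities, linear elliptic theory, basic complex
analysis and the structure of reductive groups. We also quote five textbook
results, each stated where it is used: the Chern--Weil formula for
subsheaves, the operator monotonicity of the logarithm, a density theorem
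for $L^1$ functions, Levi's extension theorem, and the properties of the
Leray--Schauder degree.

\section{Stability and statement of the correspondence}
\label{statement}

\subsection{The setting}

Following \cite{Mu1}, we fix a faithful representation $G\subset\GL(W)$ on
a Hermitian space on which $K$ acts unitarily. We put
$\la a,b\ra=\operatorname{Re}\Tr(ab^*)$ on $\End W$, and use this product to
identify $\klie^*$ with $\klie$. The Hermitian elements of
$\glie=\klie\oplus\imag\klie$ are those of $\imag\klie$. Let $V=E\times_KW$,
and let $\imag\klie_E\subset\glie_E\subset\End V$ be the bundles with fibres
$\imag\klie$ and $\glie$. The action of $\GGG_G$ on $\AAA^{1,1}$ is given by
$$\db_{g(A)}=g\circ\db_A\circ g^{-1},\qquad
\partial_{g(A)}=(g^*)^{-1}\circ\partial_A\circ g^*.$$
It is convenient to work with the Hermitian quantities
$$\kappa_A=\imag\Lambda F_A,\qquad m=\imag(\mu-c):F\to\imag\klie.$$
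Equation (\ref{hk}) then reads $\kappa_{g(A)}+m(g(\Phi))=0$.

\subsection{Maximal weights}

Let $\fX_\xi$ be the vector field on $F$ generated by $\xi\in\glie$. The
condition $d\la\mu,\xi\ra=\iota_{\fX_\xi}\omega_F$ for $\xi\in\klie$ means
that the gradient of $\la m,u\ra$ is $\fX_u$ for all $u\in\imag\klie$.
Hence, for $y\in F$,
\begin{equation}
w_l(y;u):=\la m(e^{lu}y),u\ra
=\la m(y),u\ra+\int_0^l|\fX_u(e^{\tau u}y)|^2d\tau
\label{weight}
\end{equation}
is nondecreasing in $l$. Its limit $w_\infty(y;u)\in\RR\cup\{\infty\}$ is
the {\bf maximal weight}. In the notation of \cite{Mu1} it equals
$\lambda(y;-\imag u)+\la\imag u,c\ra$. Since $m$ is equivariant,
$w_l(ky;kuk^{-1})=w_l(y;u)$ for $k\in K$. So $w_l(\Phi;u)$ is a well defined
function on $X$ when $u$ is a section of $\imag\klie_E$.

\subsection{Reductions and their total degree}
\label{reductions}

Let $\chi\in\imag\klie$ have distinct eigenvalues
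$\lambda_1<\dots<\lambda_r$ on $W$. The sums of the first $k$ eigenspaces,
$1\leq k\leq r$, form a flag. Its stabiliser in $G$ is the parabolic subgroup
$$P=P(\chi)=\{p\in G\mid e^{l\chi}pe^{-l\chi}
\text{ is bounded for }l\geq0\}.$$
We have $G=KP$, and $K\cap P$ is the centraliser of $\chi$ in $K$. Thus
$G/P$ is both the adjoint $K$ orbit of $\chi$ and a complex submanifold of
a flag manifold of $W$.

Consequently, a reduction $\sigma$ of $E\times_KG$ to $P$ over an open set
$X_0$ is the same as a smooth section $u=g_{\sigma,\chi}$ of
$\imag\klie_E|_{X_0}$ with values in the orbit of $\chi$. Let $\Pi_k$ be the
orthogonal projection onto the sum $V^k$ of the first $k$ eigenbundles of
$u$, so that
\begin{equation}
u=\lambda_r+\sum_{k<r}(\lambda_k-\lambda_{k+1})\Pi_k.
\label{spectral}
\end{equation}
The reduction is holomorphic with respect to $A$ exactly when all the $V^k$
are holomorphic subbundles of $(V,\db_A)$.

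Suppose that $\sigma$ is holomorphic and that $X_0$ is {\bf big}, meaning
that $X\setminus X_0$ is a closed analytic subset of codimension at least 2.
The degree of $V^k$ is given by the Chern--Weil formula
$$\deg V^k=\int_{X_0}\big(\la\kappa_A,\Pi_k\ra-|\db_A\Pi_k|^2\big).$$
This number is the degree of the saturated subsheaf of $V$ which extends
$V^k$, so it is finite and independent of the metric on $V$ (see
\cite[chapter V]{Ko} and \cite[section 3]{Si}). The {\bf total degree} is
$$T^c_\Phi(\sigma,\chi)=\lambda_r\deg V
+\sum_{k<r}(\lambda_k-\lambda_{k+1})\deg V^k+\int_{X_0}w_\infty(\Phi;u).$$
By (\ref{spectral}),
\begin{equation}
T^c_\Phi(\sigma,\chi)=\int_{X_0}\Big(
\sum_{k<r}(\lambda_{k+1}-\lambda_k)|\db_A\Pi_k|^2
+\la\kappa_A,u\ra+w_\infty(\Phi;u)\Big).
\label{total}
\end{equation}

\subsection{Stability, simple pairs and the correspondence}

\begin{definition}
The pair $(A,\Phi)$ is {\bf $c$-stable} if $T^c_\Phi(\sigma,\chi)>0$
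whenever $0\neq\chi\in\imag\klie$ and $\sigma$ is a holomorphic reduction to
$P(\chi)$ over a big open set. It is {\bf simple} if $s=0$ is the only
pointwise semisimple $s\in\Omega^0(\glie_E)$ with $\db_As=0$ and
$\fX_s(\Phi)=0$.
\end{definition}

\begin{remark}
These are the notions of \cite{Mu1}, where the conditions $\chi\neq0$ and
$s\neq0$ are implicit. The set $X\setminus X_0$ is called there a
submanifold in the definition and a subvariety in the proof; the second
meaning is the one that proof uses. Also, \cite{Mu1} starts from a
parabolic subgroup $P$ and (the dual of) an antidominant character $\chi$.
Then $P\subset P(\chi)$, and a holomorphic reduction to $P$ induces one to
$P(\chi)$ with the same section $g_{\sigma,\chi}$ and the same total degree.
Conversely, every $\chi$ is antidominant for $P(\chi)$.
\end{remark}

\begin{theorem}[Mundet i Riera]
Suppose that $(A,\Phi)\in\AAA^{1,1}\times\SSS$ is simple. Then equation
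(\ref{hk}) has a solution $g\in\GGG_G$ if and only if $(A,\Phi)$ is
$c$-stable. Any two solutions $g,g'$ satisfy $g'g^{-1}\in\GGG_K$.
\label{main}
\end{theorem}

The idea of the existence proof is as follows. We put $g=e^s$ and deform
(\ref{hk}) to an equation whose only solution is $s=0$. If the solutions
stay bounded during the deformation, degree theory gives a solution of
(\ref{hk}). If they do not, then $s/\sup|s|$ has a weak limit of the form
$g_{\sigma,\chi}$ with $T^c_\Phi(\sigma,\chi)\leq0$. The next three sections
prepare the proof, and they are independent of each other.

\section{The integral of the moment map}
\label{integral}

We need the integral of the moment map of \cite{Mu1} (the Kempf--Ness
function) only on the finite dimensional group $G$.

\begin{lemma}
For each $y\in F$ there is a function $\Psi:G\to\RR$ with $\Psi(1)=0$ such
that, for $g\in G$, $k\in K$ and $v\in\imag\klie$,
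$$\Psi(kg)=\Psi(g),\qquad
\Psi(e^{lv}g)=\Psi(g)+\int_0^lw_\tau(gy;v)\,d\tau.$$
\label{psi}
\end{lemma}
\begin{pf}
For $\xi\in\glie$ let $m_\xi=\la m,\xi\ra$, which vanishes if $\xi\in\klie$.
Let $\theta$ be the 1-form on $G$ whose value at $g$ on the right invariant
field generated by $\xi$ is $m_\xi(gy)$. Then
$$d\theta(\xi,\eta)=\fX_\xi m_\eta-\fX_\eta m_\xi+m_{[\xi,\eta]}.$$
If $\xi,\eta\in\klie$, all three terms vanish. If $\xi\in\klie$ and
$\eta\in\imag\klie$, the second term vanishes and the other two cancel by
equivariance. If $\xi,\eta\in\imag\klie$, the third term vanishes, and both
$\fX_\xi m_\eta$ and $\fX_\eta m_\xi$ equal the scalar product of $\fX_\xi$
and $\fX_\eta$. So $\theta$ is closed. It vanishes along the cosets $Kg$, and
$G$ deformation retracts onto $K$, so it is exact. Take for $\Psi$ the
primitive which vanishes at $1$.
\end{pf}

\begin{lemma}
If $u\in\imag\klie$ and $p\in P(u)$, then $w_\infty(py;u)=w_\infty(y;u)$ for
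all $y\in F$.
\label{parinv}
\end{lemma}
\begin{pf}
For $l>0$ take the polar decomposition $e^{lu}p^{-1}=k_le^{lv_l}$, with
$k_l\in K$ and $v_l\in\imag\klie$. By lemma \ref{psi} and the monotonicity of
$w_\tau$,
\begin{equation}
l\,w_\infty(y;u)\geq\Psi(e^{lu})=\Psi(e^{lv_l}p)
\geq\Psi(p)+l\la m(py),v_l\ra.
\label{slope}
\end{equation}
The matrices $q_l=e^{lu}p^{-1}e^{-lu}$ and their inverses are bounded, and
$e^{2lv_l}=e^{lu}q_l^*q_le^{lu}$. Hence
$$C^{-1}e^{2lu}\leq e^{2lv_l}\leq Ce^{2lu}.$$
By L\"owner's theorem, $0<a\leq b$ implies $\log a\leq\log b$ for Hermitian
matrices (see \cite[chapter V]{Bh}). So $-\log C\leq2l(v_l-u)\leq\log C$, and
$v_l\to u$ as $l\to\infty$. Dividing (\ref{slope}) by $l$ we get in the limit
$w_\infty(y;u)\geq\la m(py),u\ra$. Apply this to $e^{\tau u}p\in P(u)$ and let
$\tau\to\infty$. This gives $w_\infty(y;u)\geq w_\infty(py;u)$. Replacing
$(y,p)$ by $(py,p^{-1})$ gives the opposite inequality.
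\end{pf}

\begin{prop}
Simplicity and $c$-stability are preserved by the action of $\GGG_G$.
\label{invariance}
\end{prop}
\begin{pf}
Let $g\in\GGG_G$. For simplicity it suffices to conjugate $s$ by $g$. Next,
$\sigma\mapsto g\sigma$ is a bijection from the reductions which are
holomorphic for $A$ to those which are holomorphic for $g(A)$. It preserves
the degrees of the $V^k$, because $g:(V,\db_A)\to(V,\db_{g(A)})$ is a
holomorphic isomorphism. At a point of $X_0$ let $u=g_{\sigma,\chi}$ and write
$g=kp$, with $k\in K$ and $p\in P(u)$. Then $g_{g\sigma,\chi}=kuk^{-1}$, and
$$w_\infty(g\Phi;kuk^{-1})=w_\infty(p\Phi;u)=w_\infty(\Phi;u)$$
by lemma \ref{parinv}. So the bijection preserves total degrees.
\end{pf}

\section{Unitary connections}
\label{connections}

Fix $A\in\AAA^{1,1}$. For a bounded $L^2_1$ section $u$ of $\imag\klie_E$ and
$0<l\leq\infty$, define a function on $X$ by
$$Q_l(u)=2\int_0^l|e^{\tau u}(\db_Au)e^{-\tau u}|^2d\tau.$$
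It is nondecreasing in $l$, and $Q_1(lu)=lQ_l(u)$ for finite $l$. Since $u$ is
Hermitian, $|d_Au|^2=2|\db_Au|^2$. Therefore
\begin{equation}
|d_Au|^2\leq C\,Q_1(u),
\label{coercive}
\end{equation}
where $C$ depends only on a bound for $|u|$.

\subsection{The variation of the curvature}

\begin{lemma}
For $s\in\Omega^0(\imag\klie_E)$ we have
\begin{align}
\la\kappa_{e^s(A)}-\kappa_A,s\ra&=\tfrac12\Delta|s|^2+Q_1(s),\label{paired}\\
\kappa_{e^s(A)}-\kappa_A&=L_s\Delta_As+R(s,d_As).\label{semilinear}
\end{align}
Here $L_s=\int_0^1\cosh(\tau\ad s)\,d\tau$ is an automorphism of
$\imag\klie_E$ with $L_ss=s$, and $R$ is a smooth fibre preserving map to
$\imag\klie_E$ which vanishes to second order along the zero section.
\label{variation}
\end{lemma}
\begin{pf}
Let $A_\tau=e^{\tau s}(A)$ and write $d_{A_\tau}=\partial_\tau+\db_\tau$. The
derivative of $A_\tau$ is $\partial_\tau s-\db_\tau s$, so by the Kaehler
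identities
\begin{equation}
\frac{d}{d\tau}\kappa_{A_\tau}
=\imag\Lambda(\db_\tau\partial_\tau s-\partial_\tau\db_\tau s)
=\Delta_{A_\tau}s.
\label{derivative}
\end{equation}
We have $\db_\tau s=e^{\tau\ad s}\db_As$,
$\partial_\tau s=e^{-\tau\ad s}\partial_As$ and
$\la\Delta_{A_\tau}s,s\ra=\frac12\Delta|s|^2+2|\db_\tau s|^2$. Integrating over
$\tau\in[0,1]$ gives (\ref{paired}).

Next, $2\imag\Lambda\db_A\partial_As=\Delta_As+[\kappa_A,s]$ and
$-2\imag\Lambda\partial_A\db_As=\Delta_As-[\kappa_A,s]$. Hence
(\ref{derivative}) equals
$$\cosh(\tau\ad s)\Delta_As-\sinh(\tau\ad s)[\kappa_A,s]$$
plus a quadratic expression in $d_As$ whose coefficients are smooth in
$(\tau,s)$. Integration gives (\ref{semilinear}). Finally, $(\ad s)^2$
preserves $\imag\klie_E$ and is selfadjoint and nonnegative, so $L_s\geq1$.
\end{pf}

\subsection{Sections of finite weight}

\begin{definition}
A {\bf weak subbundle} of $V$ is an $L^2_1$ section $\Pi$ of $\End V$ which is
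almost everywhere an orthogonal projection of a fixed rank and satisfies
$(1-\Pi)\db_A\Pi=0$.
\end{definition}

\begin{lemma}
Let $u$ be a bounded $L^2_1$ section of $\imag\klie_E$ such that
$Q_\infty(u)<\infty$ almost everywhere. Then the eigenvalues
$\lambda_1<\dots<\lambda_r$ of $u$ and their multiplicities are almost
everywhere constant, the projections $\Pi_k$ in (\ref{spectral}) are weak
subbundles, and
$$Q_\infty(u)=\sum_{k<r}(\lambda_{k+1}-\lambda_k)|\db_A\Pi_k|^2.$$
\label{finite}
\end{lemma}
\begin{pf}
At a given point let $e_a$ be the projection onto the eigenspace of
$\lambda_a$, and let $\beta_{ab}=e_a(\db_Au)e_b$. Then
$Q_\infty(u)=2\sum|\beta_{ab}|^2\int_0^\infty e^{2\tau(\lambda_a-\lambda_b)}d\tau$.
Where this is finite we have $\beta_{ab}=0$ for $a\geq b$, and
$$Q_\infty(u)=\sum_{a<b}\frac{|\beta_{ab}|^2}{\lambda_b-\lambda_a}.$$
In particular $\db\Tr u^j=j\Tr(u^{j-1}\db_Au)=0$ for all $j\geq1$. The real
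functions $\Tr u^j$ are thus constant, and so is the characteristic
polynomial of $u$. Each $\Pi_k$ is then a fixed polynomial in $u$, so it lies
in $L^2_1$. Differentiating that polynomial gives
$$\db_A\Pi_k=\sum_{a\leq k<b}\frac{\beta_{ab}}{\lambda_a-\lambda_b}.$$
This shows that $(1-\Pi_k)\db_A\Pi_k=0$. It also gives the last claim, since
$\sum_{a\leq k<b}(\lambda_{k+1}-\lambda_k)=\lambda_b-\lambda_a$ for fixed $a<b$.
\end{pf}

\section{Regularity of weak subbundles}
\label{weak}

\begin{theorem}[Uhlenbeck--Yau]
The image of a weak subbundle agrees almost everywhere with a holomorphic
subbundle defined on a big open set.
\label{UY}
\end{theorem}

We work in a chart with a holomorphic frame of $V$. Let $\dagger$ be the
adjoint for the flat metric given by the frame. The flat orthogonal projection
$\Pi'$ onto $\Img\Pi$ satisfies $\Pi'\Pi=\Pi$ and $\Pi'\Pi^\dagger=\Pi'$. This
gives the Kerzman--Stein formula $\Pi'=\Pi b$, where
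$b=(1+\Pi-\Pi^\dagger)^{-1}$. The inverse exists because $\Pi-\Pi^\dagger$ is
skew Hermitian. So $b$ and $\Pi'$ are bounded and locally $L^2_1$, and
$\db\Pi'=\Pi((\db\Pi)b+\db b)$ takes values in $\Img\Pi'$. We may therefore
assume that the metric is flat.

Let $\Gr$ be the Grassmannian, viewed as the set of orthogonal projections of
the given rank. An $L^2_1$ map $\Pi$ from an open subset of $\CC^n$ to $\Gr$
will be called {\bf weakly holomorphic} if $(1-\Pi)\db\Pi=0$. By Fubini's
theorem, its restrictions to almost all coordinate slices are weakly
holomorphic.

\subsection{Maps from a disk}

\begin{lemma}
A weakly holomorphic map $\Pi:\DD\to\Gr$ is holomorphic, after a change on a
null set. If $B\subset\DD$ is a disk with centre $z$, then $\Pi(z)$ differs
from the mean of $\Pi$ over $B$ by at most $\int_B|d\Pi|^2$.
\label{disk}
\end{lemma}
\begin{pf}
Differentiating $\Pi^2=\Pi$ gives $(\db\Pi)\Pi=0$, and taking adjoints gives
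$\Pi\,\partial\Pi=0$. Hence $\db\Pi=\Pi\,d\Pi$. In polar coordinates centred
at $z$ this reads
$$r\,\partial_r\Pi=\imag(2\Pi-1)\partial_\theta\Pi.$$
Let $M(r)$ be the mean of $\Pi$ over the circle of radius $r$. It is locally
absolutely continuous for $r>0$. Since $\partial_\theta\Pi$ has mean zero,
Wirtinger's inequality gives, for almost all $r$,
$$|M'(r)|=\frac1{\pi r}\Big|\int_0^{2\pi}(\Pi-M(r))\,\partial_\theta\Pi\,d\theta\Big|
\leq\frac1{\pi r}\int_0^{2\pi}|\partial_\theta\Pi|^2d\theta.$$
So the oscillation of $M$ over the circles contained in $B$ is at most
$\int_B|d\Pi|^2$. The same bound holds for the means over the concentric
disks in $B$, since these are averages of $M$.

The mean over the disk of radius $r$ is a continuous function of the centre,
and $\int_B|d\Pi|^2\to0$ uniformly as the radius of $B$ tends to $0$. So these
means converge locally uniformly as $r\to0$. The limit is a continuous
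representative of $\Pi$, and it satisfies the stated bound. Locally
$\Img\Pi$ is now the graph of a continuous $L^2_1$ matrix function $f$.
Applying $(1-\Pi)\db$ to $\binom1f=\Pi\binom1f$ shows that $\binom0{\db f}$
takes values in the graph. Thus $\db f=0$, and $f$ is holomorphic.
\end{pf}

\subsection{Gluing the slices}

Let $n\geq2$, and write the points of $\DD\times\DD^{n-1}$ as $(z,\zeta)$. We
denote by $|S|$ the Lebesgue measure of a set $S$, and we put $\delta=1/288$.

\begin{lemma}
Let $S\subset\DD_\delta$ and $S'\subset\DD^{n-1}$ be measurable sets with
$$|S|\geq\tfrac12|\DD_\delta|,\qquad
|\DD^{n-1}\setminus S'|\leq\tfrac12|\DD_{1/2}^{n-1}|.$$
Let $f$ be a measurable function on $\DD^n$. Suppose that for $z\in S$ and
$\zeta\in S'$ the functions $f(z,\cdot)$ and $f(\cdot,\zeta)$ agree almost
everywhere with holomorphic functions $f_z$ on $\DD^{n-1}$ and $f^\zeta$ on
$\DD$, all bounded by $1$. Then there is a holomorphic function $\tilde f$ on
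$\DD_\delta\times\DD_{1/2}^{n-1}$, bounded by $4$, which equals $f$ almost
everywhere on $S\times\DD_{1/2}^{n-1}$.
\label{gluing}
\end{lemma}
\begin{pf}
The value $f^\zeta(z)$ is the limit of the means of $f(\cdot,\zeta)$ over small
disks around $z$, so it is measurable in $(z,\zeta)$. By Fubini's theorem,
after removing a null set from $S$ we have for each $z\in S$
\begin{equation}
f_z(\zeta)=f^\zeta(z)\quad\text{for almost all }\zeta\in S'.
\label{cross}
\end{equation}

We choose interpolation nodes as follows. Let $p_0=1$. Given the polynomial
$p_k$, let $\nu_k=\sup_S|p_k|$, take $z_k\in S$ with $|p_k(z_k)|\geq\nu_k/2$,
and put $p_{k+1}=(z-z_k)p_k$. The mean of $\log|z-a|$ over $S$ is at least its
mean over the disk of centre $a$ and area $|S|$. That in turn is at least
$\log(\delta/\sqrt2)-\frac12>\log(\delta/3)$. Hence $\nu_k\geq(\delta/3)^k$.

Define holomorphic functions $\gamma_k$ on $\DD^{n-1}$ recursively by
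$$f_{z_k}=\sum_{j\leq k}p_j(z_k)\gamma_j.$$
By the choice of $z_k$ we have
$\nu_k|\gamma_k|\leq2(1+\sum_{j<k}\nu_j|\gamma_j|)$. By induction
$\nu_k|\gamma_k|\leq2\cdot3^k$, so
\begin{equation}
|\gamma_k|\leq2(9/\delta)^k\quad\text{on }\DD^{n-1}.
\label{crude}
\end{equation}

For almost all $\zeta\in S'$, (\ref{cross}) holds at all the nodes. Then
$\sum\gamma_k(\zeta)p_k$ is the Newton interpolation series of $f^\zeta$, and
Hermite's formulae give, for $z\in\DD_\delta$,
\begin{align*}
\gamma_k(\zeta)&=\frac1{2\pi\imag}\oint_{|\xi|=3/4}
\frac{f^\zeta(\xi)\,d\xi}{p_{k+1}(\xi)},\\
f^\zeta(z)-\sum_{j<k}\gamma_j(\zeta)p_j(z)&=\frac{p_k(z)}{2\pi\imag}
\oint_{|\xi|=3/4}\frac{f^\zeta(\xi)\,d\xi}{p_k(\xi)(\xi-z)}.
\end{align*}
Here $|p_k(z)|\leq(2\delta)^k$ and $|p_k(\xi)|\geq2^{-k}$. So for these $\zeta$
the series converges to $f^\zeta$ on $\DD_\delta$, and
\begin{equation}
|\gamma_k(\zeta)|\leq2\cdot2^k.
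\label{fine}
\end{equation}

Now take any $\zeta\in\DD_{1/2}^{n-1}$. At least half of the polydisk
$\zeta+\DD_{1/2}^{n-1}$ lies in $S'$. The submean inequality for
$\log|\gamma_k|$ on this polydisk, together with (\ref{crude}) and
(\ref{fine}), gives $|\gamma_k(\zeta)|\leq2(18/\delta)^{k/2}$. Therefore
$$|\gamma_k(\zeta)p_k(z)|\leq2(72\delta)^{k/2}=2^{1-k}
\quad\text{on }\DD_\delta\times\DD_{1/2}^{n-1},$$
and $\tilde f=\sum\gamma_kp_k$ is holomorphic and bounded by $4$ there. For
$z\in S$, (\ref{cross}) shows that the holomorphic functions
$\tilde f(z,\cdot)$ and $f_z$ agree on a set of positive measure. So they agree
on all of $\DD_{1/2}^{n-1}$.
\end{pf}

\begin{prop}
For each $n\geq1$ there are constants $\epsilon>0$, $0<\rho<1$ and $C$ with the
following property. Let $\Pi:\DD^n\to\Gr$ be weakly holomorphic, and suppose
that $\|\Pi-\Pi_0\|_{L^2_1}\leq\epsilon$ for some $\Pi_0\in\Gr$. Then, almost
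everywhere on $\DD_\rho^n$, $\Img\Pi$ is the graph of a holomorphic map
$\DD_\rho^n\to\Hom(\Img\Pi_0,\Ker\Pi_0)$ bounded by $C$.
\label{small}
\end{prop}
\begin{pf}
If $n=1$, lemma \ref{disk} shows that $\Pi$ is holomorphic, and uniformly close
to $\Pi_0$ on $\DD_{1/2}$ when $\epsilon$ is small. This proves the claim.

Let $n\geq2$. By induction there are constants $\epsilon',\rho',C'$ which serve
in dimensions $1$ and $n-1$. Call $z\in\DD$ good if $\Pi(z,\cdot)$ is weakly
holomorphic and within $\epsilon'$ of $\Pi_0$ in $L^2_1$. Define good points
$\zeta\in\DD^{n-1}$ in the same way. In both cases the points which are not
good form a set of measure at most $(\epsilon/\epsilon')^2$.

Rescale $\DD_{\rho'}^n$ to $\DD^n$. Let $S$ and $S'$ be the sets of good points
in $\DD_\delta$ and $\DD^{n-1}$. Let $f(z,\zeta)$ be the linear map whose graph
is $\Img\Pi(z,\zeta)$, or $0$ if there is none. For small $\epsilon$, lemma
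\ref{gluing} applies to the entries of $f/C'$ in orthonormal bases. We get a
holomorphic map $\tilde f$ on $\DD_\delta\times\DD_{1/2}^{n-1}$, with a uniform
bound, whose graph is $\Img\Pi$ almost everywhere on $S\times\DD_{1/2}^{n-1}$.

For almost every $\zeta\in\DD_{1/2}^{n-1}$, good or not, $\Pi(\cdot,\zeta)$ is
holomorphic by lemma \ref{disk} and agrees with the graph of
$\tilde f(\cdot,\zeta)$ almost everywhere on $S$. By the identity theorem they
agree on $\DD_\delta$. So we may take $\rho=\delta\rho'$.
\end{pf}

\subsection{Proof of theorem \ref{UY}}

We use two classical results.
\begin{itemize}
\item {\it The density theorem} \cite[section 2.4.3]{EG}. If
$\phi\in L^1_{\rm loc}(\RR^N)$ and $0\leq d<N$, then the set of points $x$ where
$\limsup_{r\to0}r^{-d}\int_{B(x,r)}|\phi|>0$ has zero Hausdorff measure
$\mathcal H^d$.
\item {\it Levi's theorem} \cite[chapter 1]{Siu}. If $n\geq2$ and
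$U\subset\DD^{n-1}$ is open and nonempty, then any meromorphic function on
$$H=\big(\{\tfrac12<|z|<1\}\times\DD^{n-1}\big)\cup(\DD\times U)$$
extends meromorphically to $\DD^n$.
\end{itemize}

Let $Z$ be the closed set of points having no neighbourhood on which $\Img\Pi$
agrees almost everywhere with a holomorphic subbundle. We must show that $Z$ is
analytic of codimension at least 2. This is a local question, and by lemma
\ref{disk} we may suppose that $n\geq2$.

Let $x\in Z$ and put $\Pi^r(y)=\Pi(x+ry)$ for $y\in\DD^n$. If $\Pi_0$ is a point
of $\Gr$ nearest to the mean of $\Pi^r$, Poincar\'e's inequality gives
$$\|\Pi^r-\Pi_0\|_{L^2_1}^2\leq Cr^{2-2n}\int_{x+\DD_r^n}|d\Pi|^2.$$
By proposition \ref{small} the left hand side exceeds $\epsilon^2$ for all small
$r$. So $\mathcal H^{2n-2}(Z)=0$ by the density theorem.

Take a point of $Z$ as origin. The projection
$\CC^n\setminus\{0\}\to\CC\mathbb P^{n-1}$ is locally Lipschitz, so it maps
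$Z\setminus\{0\}$ to a null set. Hence some complex line meets $Z$ only at $0$,
and we take it as the $z$ axis. After rescaling $z$ and then $\zeta$, the set
$Z$ does not meet $\{\frac12\leq|z|\leq1\}\times\DD^{n-1}$. Let $U$ be the set of
$\zeta\in\DD^{n-1}$ such that $\overline\DD\times\{\zeta\}$ does not meet $Z$. It
is open, and it has full measure because $\mathcal H^{2n-2}(Z)=0$. The
corresponding set $H$ is connected, disjoint from $Z$, and of full measure in
$\DD^n$.

Divide the Pl\"ucker coordinates of $\Pi|_H$ by one which is not identically
zero, and extend the quotients by Levi's theorem. Near $0$ we can clear
denominators and remove common factors. We obtain a holomorphic vector valued
function $\phi$, whose zero set $Y$ has codimension at least 2, such that
$\Pi=[\phi]$ almost everywhere. Hence $Z\subset Y$ near $0$. Conversely, around
a point outside $Z$, $\phi$ is the product of a nowhere vanishing holomorphic
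lift of $\Pi$ and a holomorphic function. This function has no zeros, since $Y$
contains no hypersurface. So $Z=Y$ near $0$.\hfill\qed

\section{Proof of the correspondence}
\label{proof}

\subsection{A family of equations}

Fix $(A,\Phi)\in\AAA^{1,1}\times\SSS$. For $t\in[0,1]$ consider the following
equation for $s\in\Omega^0(\imag\klie_E)$:
\begin{equation}
\kappa_{e^s(A)}+t\,m(e^s\Phi)=(1-t)(\kappa_A-s).
\label{family}
\end{equation}
At $t=1$ this is (\ref{hk}) with $g=e^s$. Pairing with $s$ and using
(\ref{paired}), we see that any solution satisfies
\begin{equation}
\tfrac12\Delta|s|^2+Q_1(s)+t\big(\la\kappa_A,s\ra+w_1(\Phi;s)\big)+(1-t)|s|^2=0.
\label{basic}
\end{equation}
Integration over $X$ shows that $s=0$ is the only solution at $t=0$. Moreover
$w_1(\Phi;s)\geq\la m(\Phi),s\ra$ by (\ref{weight}), so
\begin{equation}
\tfrac12\Delta|s|^2+Q_1(s)\leq C|s|,
\label{sub}
\end{equation}
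with $C$ independent of $s$ and $t$.

\subsection{Stability implies existence of solution}

\begin{lemma}
If $(A,\Phi)$ is $c$-stable, the solutions of (\ref{family}) are bounded in
$C^0$, uniformly in $t$.
\label{C0}
\end{lemma}
\begin{pf}
For a bounded $L^2_1$ section $u$ of $\imag\klie_E$ and $0<l\leq\infty$ put
$$T_l(u)=\int_X\big(Q_l(u)+\la\kappa_A,u\ra+w_l(\Phi;u)\big).$$
This is nondecreasing in $l$, and $T_1(lu)=lT_l(u)$ for finite $l$.

Suppose that there are solutions $(s_j,t_j)$ with
$1\leq l_j=\sup|s_j|\to\infty$, and let $u_j=s_j/l_j$. Since $0<t_j\leq1$ and
$Q_1\geq0$, integrating (\ref{basic}) gives $T_1(s_j)\leq0$. Therefore
\begin{equation}
T_l(u_j)\leq0\quad\text{for }l\leq l_j.
\label{negative}
\end{equation}
Taking $l=1$ and using (\ref{coercive}), we see that $u_j$ is bounded in $L^2_1$.
After passing to a subsequence, $u_j$ converges weakly in $L^2_1$ and almost
everywhere to a section $u$ with $|u|\leq1$.

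By (\ref{sub}), $\Delta|u_j|^2\leq C/l_j$. The Green function of $X$ is
integrable and bounded below, so Green's formula gives
$$1=\sup|u_j|^2\leq\frac1{\Vol(X)}\int_X|u_j|^2+\frac C{l_j}.$$
Hence $u\neq0$.

Fix a finite $l$. The forms $e^{\tau u_j}(\db_Au_j)e^{-\tau u_j}$ converge weakly
in $L^2(X\times[0,l])$ to $e^{\tau u}(\db_Au)e^{-\tau u}$, because the
exponentials converge boundedly almost everywhere. So
$\int Q_l(u)\leq\liminf\int Q_l(u_j)$. The other two terms of $T_l(u_j)$ converge
by dominated convergence, since all the sections $e^{lu_j}\Phi$ take values in one
compact set. Thus (\ref{negative}) gives $T_l(u)\leq0$. Letting $l\to\infty$,
monotone convergence gives $T_\infty(u)\leq0$.

As $w_\infty(\Phi;u)$ is bounded below, $Q_\infty(u)$ is integrable. By lemma
\ref{finite} and theorem \ref{UY}, there is a big open set $X_0$ on which $u$ is
smooth, has constant eigenvalues, and defines holomorphic subbundles $V^k$. Only
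finitely many $K$ orbits in $\imag\klie$ have these eigenvalues. Indeed, each
orbit meets a fixed maximal abelian subspace of $\imag\klie$, and the elements of
that subspace are simultaneously diagonal. The orbits are compact and $X_0$ is
connected, so $u$ takes values in the orbit of a single $\chi\neq0$. By
subsection \ref{reductions}, $u=g_{\sigma,\chi}$ for a holomorphic reduction
$\sigma$ over $X_0$. Now (\ref{total}) and lemma \ref{finite} give
$$T^c_\Phi(\sigma,\chi)=T_\infty(u)\leq0,$$
which is impossible for a $c$-stable pair.
\end{pf}

\begin{lemma}
A set of solutions $(s,t)$ of (\ref{family}) which is bounded in $C^0$ is bounded
in $C^1$.
\label{C1}
\end{lemma}
\begin{pf}
In this proof the constants may depend on the $C^0$ bound. Let $h$ be the metric
on $V$ given by $|v|_h=|e^sv|$. It is uniformly equivalent to the original one.
The Chern connection of $(V,\db_A,h)$ and its curvature are
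$$\nabla=e^{-s}\circ d_{e^s(A)}\circ e^s=d_A+a,\qquad F_\nabla=F_A+\db_Aa,$$
where $a=e^{-2s}\partial_A(e^{2s})$. The exponential is a diffeomorphism from
Hermitian matrices to positive ones, so $C^{-1}|d_As|\leq|a|_h\leq C|d_As|$.
By (\ref{family}), the value at $x$ of
$\kappa=\imag\Lambda F_\nabla=e^{-s}\kappa_{e^s(A)}e^s$ is a smooth function of
$(t,x,s(x))$. Hence
$$|\kappa|\leq C,\qquad|\nabla\kappa|+|\nabla F_A|\leq C(1+|a|_h).$$

View $a$ as a section of the holomorphic bundle
$\Lambda^{1,0}T^*X\otimes\End V$, with the metric given by $\omega$ and $h$, and
take adjoints with respect to these metrics. The Bochner--Kodaira identity says
that $\nabla^*\nabla-2\db^*\db$ is $\imag\Lambda$ applied to the curvature of this
bundle. This operator is built from $\ad\kappa$ and the Ricci curvature of $X$,
so it is bounded. The Kaehler and Bianchi identities give
$\db^*F_\nabla=\nabla^{1,0}\kappa$, whence
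$$\db^*\db a=\nabla^{1,0}\kappa-\db^*F_A.$$
It follows that $|\nabla^*\nabla a|_h\leq C(1+|a|_h)$, and so
$$\Delta|a|_h^2\leq2\operatorname{Re}\la\nabla^*\nabla a,a\ra_h\leq C(1+|a|_h^2).$$
On the other hand, (\ref{sub}) and (\ref{coercive}) give
$\Delta|s|^2\leq C-C^{-1}|a|_h^2$. So for a large constant $N$
$$\Delta\big(|a|_h^2+N|s|^2\big)\leq C-|a|_h^2.$$
At a maximum of $|a|_h^2+N|s|^2$ we get $|a|_h^2\leq C$. This bounds $a$, and
hence $d_As$, on all of $X$.
\end{pf}

We can now produce the solution. By lemma \ref{variation}, equation
(\ref{family}) is equivalent to $s=\KKK_t(s)$, where
$$\KKK_t(s)=(\Delta_A+1)^{-1}
\Big(ts-L_s^{-1}\big(R(s,d_As)+t\kappa_A+t\,m(e^s\Phi)\big)\Big).$$
For $p>2n$ the operator $(\Delta_A+1)^{-1}$ maps $C^0$ continuously to $L^p_2$,
which embeds compactly in $C^1$. So $(t,s)\mapsto\KKK_t(s)$ is a continuous map
$[0,1]\times C^1(\imag\klie_E)\to C^1(\imag\klie_E)$ which sends bounded sets to
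relatively compact ones. Its fixed points lie in $L^p_2\subset C^{1,\alpha}$, so
they are smooth by Schauder theory.

Recall the properties of the Leray--Schauder degree of $1-\KKK$, for a compact
map $\KKK$ on a ball with no fixed point on the boundary (see
\cite[section 8]{De}). It equals $1$ if $\KKK=0$ and the ball contains $0$. It is
invariant under compact homotopies with no fixed points on the boundary, and under
passing to a smaller ball which contains all the fixed points. It vanishes if
there is no fixed point.

The only fixed point of $\KKK_0$ is $0$, and
$\|\KKK_0(s)\|_{C^1}\leq C\|s\|_{C^1}^2$ for small $s$, by lemma \ref{variation}.
The homotopy $\tau\KKK_0$, $0\leq\tau\leq1$, shows that $1-\KKK_0$ has degree $1$
on small balls around $0$, and hence on all such balls. If $(A,\Phi)$ is
$c$-stable, lemmas \ref{C0} and \ref{C1} give an open ball which contains the
fixed points of every $\KKK_t$. On this ball $1-\KKK_1$ has degree $1$. So
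$\KKK_1$ has a fixed point $s$, and $g=e^s$ solves (\ref{hk}).

\subsection{Existence of solutions implies stability}

Let $(A,\Phi)$ be simple and suppose that (\ref{hk}) has a solution. By
proposition \ref{invariance} we may assume that $\kappa_A+m(\Phi)=0$. Take
$\chi\neq0$ and a holomorphic reduction $\sigma$ over a big open set $X_0$, and let
$u=g_{\sigma,\chi}$. Formulae (\ref{total}) and (\ref{weight}) give
$$T^c_\Phi(\sigma,\chi)=\int_{X_0}\Big(
\sum_{k<r}(\lambda_{k+1}-\lambda_k)|\db_A\Pi_k|^2
+\int_0^\infty|\fX_u(e^{\tau u}\Phi)|^2d\tau\Big)\geq0.$$
Suppose that equality holds. Then $\db_Au=0$ and $\fX_u(\Phi)=0$ on $X_0$. Since
$X\setminus X_0$ has codimension at least 2, $u$ extends to a holomorphic section
of $\glie_E$ on $X$. By continuity the extension is Hermitian, hence semisimple,
and satisfies $\fX_u(\Phi)=0$. As $u\neq0$, this contradicts simplicity. So
$(A,\Phi)$ is $c$-stable.

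\subsection{Uniqueness of solutions}

Let $g$ and $g'$ solve (\ref{hk}). Replacing $(A,\Phi)$ by the simple pair
$g(A,\Phi)$, we may assume that $g=1$, so that $\kappa_A=-m(\Phi)$. Write
$g'=ke^s$ with $k\in\GGG_K$ and $s\in\Omega^0(\imag\klie_E)$. Equation (\ref{hk})
is $\GGG_K$ invariant, so $s$ solves (\ref{family}) at $t=1$. Integrating
(\ref{basic}) and using (\ref{weight}) we get
$$\int_X\Big(Q_1(s)+\int_0^1|\fX_s(e^{\tau s}\Phi)|^2d\tau\Big)=0.$$
Hence $\db_As=0$ and $\fX_s(\Phi)=0$. By simplicity $s=0$, so $g'\in\GGG_K$. This
completes the proof of theorem \ref{main}.\hfill\qed

\begin{thebibliography}{Mu3}

\bibitem[Ba]{Ba} D. Banfield, Stable pairs and principal bundles,
{\it Quart. J. Math.} {\bf 51} (2000), 417--436.

\bibitem[Bh]{Bh} R. Bhatia, {\it Matrix analysis}, Springer, 1997.

\bibitem[Br]{Br} S. B. Bradlow, Special metrics and stability for holomorphic
bundles with global sections, {\it J. Differential Geom.} {\bf 33} (1991),
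169--213.

\bibitem[Ca]{Ca} R. Caniato, Sharp partial regularity of weakly
pseudoholomorphic maps into projective algebraic varieties, arXiv:2611.24815.

\bibitem[CZ]{CZ} T. C. Collins, Y. Zhang, The deformed vortex equations and
equivariant stability conditions, arXiv:2607.17459.

\bibitem[De]{De} K. Deimling, {\it Nonlinear functional analysis}, Springer, 1985.

\bibitem[Do]{Do} S. K. Donaldson, Anti self-dual Yang--Mills connections over
complex algebraic surfaces and stable vector bundles, {\it Proc. London Math.
Soc.} {\bf 50} (1985), 1--26.

\bibitem[EG]{EG} L. C. Evans, R. F. Gariepy, {\it Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem[JMS]{JMS} M. Jonsson, N. McCleerey, S. Shivaprasad, Geodesic rays in the
Donaldson--Uhlenbeck--Yau theorem, arXiv:2210.09246.

\bibitem[KL]{KL} B. Kleiner, B. Leeb, Rigidity of invariant convex sets in
symmetric spaces, {\it Invent. Math.} {\bf 163} (2006), 657--676.

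\bibitem[Ko]{Ko} S. Kobayashi, {\it Differential geometry of complex vector
bundles}, Princeton University Press, 1987.

\bibitem[LT]{LT} M. L\"ubke, A. Teleman, The universal Kobayashi--Hitchin
correspondence on Hermitian manifolds, {\it Mem. Amer. Math. Soc.} {\bf 183}
(2006), arXiv:math/0402341.

\bibitem[Mu1]{Mu1} I. Mundet i Riera, {\it Yang--Mills--Higgs theory for
symplectic fibrations}, Ph.D. thesis, Universidad Aut\'onoma de Madrid, 1999,
arXiv:math/9912150.

\bibitem[Mu2]{Mu2} I. Mundet i Riera, A Hitchin--Kobayashi correspondence for
K\"ahler fibrations, {\it J. Reine Angew. Math.} {\bf 528} (2000), 41--80.

\bibitem[Mu3]{Mu3} I. Mundet i Riera, A Hilbert--Mumford criterion for
polystability in Kaehler geometry, arXiv:0804.1067.

\bibitem[NSe]{NSe} M. S. Narasimhan, C. S. Seshadri, Stable and unitary vector
bundles on a compact Riemann surface, {\it Ann. of Math.} {\bf 82} (1965),
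540--567.

\bibitem[Pi]{Pi} V. P. Pingali, The Demailly system for a direct sum of ample line
bundles on Riemann surfaces, arXiv:2106.05775.

\bibitem[Po]{Po} D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau,
{\it Math. Z.} {\bf 250} (2005), 855--872.

\bibitem[Sh]{Sh} B. Shiffman, Complete characterization of holomorphic chains of
codimension one, {\it Math. Ann.} {\bf 274} (1986), 233--256.

\bibitem[Sic]{Sic} J. Siciak, Separately analytic functions and envelopes of
holomorphy of some lower dimensional subsets of $\CC^n$, {\it Ann. Polon. Math.}
{\bf 22} (1969), 145--171.

\bibitem[Si]{Si} C. T. Simpson, Constructing variations of Hodge structure using
Yang--Mills theory and applications to uniformization, {\it J. Amer. Math. Soc.}
{\bf 1} (1988), 867--918.

\bibitem[Siu]{Siu} Y.-T. Siu, {\it Techniques of extension of analytic objects},
Marcel Dekker, 1974.

\bibitem[Te]{Te} A. Teleman, Symplectic stability, analytic stability in
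non-algebraic complex geometry, arXiv:math/0309230.

\bibitem[UY]{UY} K. Uhlenbeck, S.-T. Yau, On the existence of
Hermitian--Yang--Mills connections in stable vector bundles, {\it Comm. Pure Appl.
Math.} {\bf 39} (1986), S257--S293; and the note in {\bf 42} (1989), 703--707.

\bibitem[Wk]{Wk} B. Weinkove, A complex Frobenius theorem, multiplier ideal sheaves
and Hermitian--Einstein metrics on stable bundles, arXiv:math/0306073.

\bibitem[We]{We} H. C. Wente, An existence theorem for surfaces of constant mean
curvature, {\it J. Math. Anal. Appl.} {\bf 26} (1969), 318--344.

\end{thebibliography}

\end{document}
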